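# On the Polynomial Recursion Operators for the Open Toda Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the polynomial recursion operators with independent eigenvalues that separate the open Toda lattice of $n\ge5$ particles at fixed total momentum. Their Darboux–Nijenhuis coordinates are either the Sklyanin variables at one of the $n$ sites, or belong to one of two one-parameter families built from the square of the Jacobi matrix. On the full phase space, every such operator either reduces to one of these or is diagonal in the Moser variables, up to a linear change and a shift of the angles.

## 1 Introduction

Let $P$ be a nondegenerate Poisson tensor with symplectic form $\omega$, and let $P'$ be a second Poisson tensor such that $P+P'$ is also Poisson. The quotient $N=P'P^{-1}$ is called a recursion operator. Canonical coordinates in which $N$ is diagonal are called Darboux–Nijenhuis coordinates. If $N$ has enough independent eigenvalues, these coordinates separate every integrable system whose integrals are in bi-involution, that is, commute with respect to both brackets [3, 4].

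For the open Toda lattice, a tensor $P'$ was found by Das and Okubo [2], see also [6]. Grigoryev and Tsiganov [9] proved that its Darboux–Nijenhuis coordinates are the Moser variables [13], whereas the Sklyanin variables [14] do not diagonalize it. They left open the construction of both families from bi-Hamiltonian geometry itself.

Higher brackets associated with the Moser variables are studied in [5, 16, 19]. The result closest to ours is due to Tsiganov [17]. He found a second polynomial tensor, incompatible with the first, which is diagonal in the Sklyanin variables. In [17] one starts from known separated variables and postulates the bracket. As far as we know, it has not been determined which other polynomial tensors, and hence which other variables, are possible.

In this paper we go in the opposite direction. We take an arbitrary polynomial recursion operator with independent eigenvalues, with no ansatz and no bound on its degree, and derive its separated variables. For $n\ge5$ this gives a complete list of operators at fixed total momentum (Theorem 2), and a dichotomy on the full phase space (Theorem 3). The Moser and Sklyanin variables come out of the derivation. They do not exhaust the list: there is a third kind of variables, which we call reflected.

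The proof rests on the fact that a separation of variables represents a Liouville leaf as a sum of curves. This point of view comes from the Lie–Wirtinger theory of theta divisors as translation hypersurfaces, see [12]. A translation structure in the action variables appears in the work of Fernandes [7]. The reducible curve that we recover in Section 4 is the spectral curve of Krichever and Vaninsky [11].

## 2 Separation of variables and translation structure

We work over $\mathbb C$; real polynomial tensors are covered by complexification. A recursion operator is determined by the two-form $\omega'=\omega(N\cdot,\cdot)$. The common level sets of the integrals are called leaves.

**Theorem 1** ([3, 4]). *Let a recursion operator on a $2g$-dimensional manifold have $g$ functionally independent eigenvalues $\Lambda_j$. Near a generic point there are functions $v_j$ such that*

$$\omega=\sum_j\Omega_j,\qquad \omega'=\sum_j\Lambda_j\Omega_j,\qquad \Omega_j=d\Lambda_j\wedge dv_j. \tag{2.1}$$

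*The integrals of a Liouville integrable system are in bi-involution if and only if $N$ preserves the tangent spaces of the leaves, and if and only if they separate in these coordinates.*

We also use the converse [17, Propositions 1 and 2]. Suppose that a system separates in $g$ Darboux pairs with area forms $\Omega_j$, and that $\Lambda_j$ is any function of the $j$-th pair. Then $\sum\Lambda_j\Omega_j$ defines a recursion operator for which the integrals are in bi-involution.

Assume bi-involution, and let $\omega=\sum d\lambda_l\wedge dt_l$ in action-angle variables. We call an eigenvalue *conserved* if it is an integral of motion.

**Lemma 1.** *Near a generic point, a leaf has coordinates $s_j$ such that*

$$t=\gamma_1(s_1)+\dots+\gamma_g(s_g).$$

*The vector $\partial/\partial s_j$ is an eigenvector for $\Lambda_j$, and on the leaf $\Lambda_j$ depends only on $s_j$. For $X$ tangent to the leaf and arbitrary $Y$,*

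$$\Omega_j(Y,X)=\sum_l d\lambda_l(Y)\,d\gamma_{j,l}(X). \tag{2.2}$$

*If $\Lambda_j$ is conserved, $\gamma_j$ is a straight line. Otherwise one may take $s_j=\Lambda_j$.*

*Proof.* The tangent space of a leaf is Lagrangian and $N$-invariant. It is therefore a sum of $g$ lines, one in each eigenplane, and every $\Omega_j$ vanishes on the leaves. Let $\Pi_j$ be the projector onto the $j$-th eigenplane.

For $Y=\partial/\partial\lambda_l$, the restriction of $i_Y\Omega_j$ to a leaf is $dt_l\circ\Pi_j$. This form is closed, because $d\,i_Y\Omega_j=\mathcal L_Y\Omega_j$ and the flow of $Y$ permutes the leaves. Hence $dt\circ\Pi_j=d\gamma_j$ for a map $\gamma_j$ of rank one. This gives the decomposition and (2.2).

By (2.1), $d\Lambda_j$ annihilates the other eigenplanes. If $\Lambda_j$ is conserved, the $j$-th line is spanned by its Hamiltonian vector field, which is constant in the coordinates $t$. ∎

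## 3 Open Toda lattice

Let $M=\mathbb C^{2n}$, $\omega=\sum dp_i\wedge dq_i$ and $a_i=e^{q_i-q_{i+1}}$. Let $L$ be the Jacobi matrix with diagonal entries $p_i$ and off-diagonal entries $\sqrt{a_i}$. Denote by $A_{i,j}(\lambda)$ the monic characteristic polynomial of its block with rows $i,\dots,j$, with $A_{i,i-1}=1$ and $A_{i,i-2}=0$. Put

$$A=A_{1,n}=\prod_{l=1}^n(\lambda-\lambda_l),\qquad B=A_{1,n-1}.$$

The integrals of motion are $H_k=\frac1k\sum\lambda_l^k$. The three-term recurrence gives, for $1\le m\le n$,

$$B\,A_{m+1,n}-A\,A_{m+1,n-1}=a_m\cdots a_{n-1}\,A_{1,m-1}, \tag{3.1}$$

$$A=(\lambda-p_m)A_{1,m-1}A_{m+1,n}-a_{m-1}A_{1,m-2}A_{m+1,n}-a_mA_{1,m-1}A_{m+2,n}. \tag{3.2}$$

We will also use the identity

$$\sum_l d\lambda_l\wedge d\log(u-\lambda_l)=du\wedge d\log A(u). \tag{3.3}$$

Let $M_c$ be the level set $H_1=c$ modulo simultaneous translations of the $q_i$. Its Darboux coordinates are $p_i$ and $q_i-q_n$ for $i<n$. A tensor on $M$ or $M_c$ is *polynomial* if its components in these Darboux coordinates belong to $\mathbb C[p,a]$.

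**Definition.** A recursion operator on $M$ or $M_c$ is *admissible* if it is polynomial, the $H_k$ are in bi-involution, and it has as many functionally independent eigenvalues as there are degrees of freedom.

Call an algebraic function of $(p,a)$ *finite* if it is a root of a monic polynomial over $\mathbb C[p,a]$. Call it a *unit* if both it and its inverse become finite after multiplication by a monomial in $a$.

**Lemma 2.** *Suppose that a single-valued two-form is a sum of terms $h\,dh'\wedge dh''$, $h\,dh'\wedge d\log\varepsilon$ and $h\,dh'\wedge dq_i$, where $h,h',h''$ are finite and $\varepsilon$ is a unit. Then it is polynomial.*

*Proof.* Its components are rational in $(p,a)$. Consider a generic point of an irreducible hypersurface $\pi=0$ in $(p,a)$-space. For some $e$, the finite functions involved are holomorphic in $\pi^{1/e}$ and the remaining coordinates. A unit is an invertible function of this kind times a power of $\pi^{1/e}$, and the power is zero unless $\pi$ is one of the $a_i$.

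So the form is $\alpha+d\log\pi\wedge\alpha'$ with coefficients holomorphic in $\pi^{1/e}$, and $\alpha'$ vanishes at $\pi=0$ unless $\pi=a_i$. By single-valuedness the coefficients are holomorphic in $\pi$. Since $d\log a_i=dq_i-dq_{i+1}$, the components have no pole along $\pi=0$. ∎

### 3.1 The Moser variables

The variables $\lambda_l$ and $t_l=q_n+\log B(\lambda_l)$ are canonical [9, 13]:

$$\omega=\sum_l d\lambda_l\wedge dt_l. \tag{3.4}$$

Indeed, by (3.3) the right side is $dH_1\wedge dq_n+\sum du_j\wedge d\log A(u_j)$, summed over the roots of $B$. Since $A(u_j)=-a_{n-1}A_{1,n-2}(u_j)$, formula (3.4) follows by induction on $n$.

Put $\rho_l=B(\lambda_l)/A'(\lambda_l)$, so that $\sum\rho_l=1$ and $B/A=\sum\rho_l/(\lambda-\lambda_l)$. For $I\subset\{1,\dots,n\}$ let $\Delta_I(\lambda)$ be the Vandermonde determinant of the $\lambda_l$ with $l\in I$. Define

$$\tau_k=\sum_{|I|=k}\Delta_I(\lambda)^2\prod_{l\in I}\rho_l,\qquad \tau_0=1,$$

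and let $\tau_k'$ be the same sum with the extra factor $\sum_{l\in I}\lambda_l$. The classical formulas of Stieltjes, see [13], read

$$a_{n-k}=\frac{\tau_{k-1}\tau_{k+1}}{\tau_k^2},\qquad p_{n-k+1}+\dots+p_n=\frac{\tau_k'}{\tau_k},\qquad 1\le k\le n-1. \tag{3.5}$$

**Proposition 1.** *Let $f$ be a nonconstant polynomial, let $1+n\kappa\ne0$, and put*

$$\hat\lambda_l=\lambda_l+\kappa H_1,\qquad \hat t_l=t_l-\frac{\kappa}{1+n\kappa}\sum_i t_i.$$

*Let $S(\hat\lambda)$ be a local function such that $\beta=\sum f(\hat\lambda_l)\,d\hat\lambda_l\wedge d(\partial S/\partial\hat\lambda_l)$ is polynomial, for instance $S=0$. Then*

$$\omega'=\sum_l f(\hat\lambda_l)\,d\hat\lambda_l\wedge d\hat t_l+\beta \tag{3.6}$$

*defines an admissible operator on $M$.*

*Proof.* The pairs $(\hat\lambda_l,\hat t_l+\partial S/\partial\hat\lambda_l)$ are action-angle variables. By (3.1) with $m=1$, each $B(\lambda_l)$ is a unit. So the first sum in (3.6) is polynomial by Lemma 2. ∎

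### 3.2 The Sklyanin variables

Fix a site $m$. Let $u_j$ be the roots of $A_{1,m-1}$ and $w_k$ the roots of $A_{m+1,n}$. The separated equations are

$$x_j=A(u_j),\qquad y_k=A(w_k).$$

For $m=n$ these are the Sklyanin variables considered in [9]. For other $m$ they are the Dirichlet variables of the periodic lattice [8] with a different bond cut.

By (3.1), $t_l=q_m+\log A_{1,m-1}(\lambda_l)-\log A_{m+1,n}(\lambda_l)$. Hence (3.3) and (3.4) give

$$\omega=dH_1\wedge dq_m+\sum_j du_j\wedge d\log x_j-\sum_k dw_k\wedge d\log y_k. \tag{3.7}$$

**Proposition 2.** *Let $F_\pm$ be nonconstant polynomials in two variables, and let*

$$\omega'=\sum_jF_+(u_j,x_j)\,du_j\wedge d\log x_j-\sum_kF_-(w_k,y_k)\,dw_k\wedge d\log y_k. \tag{3.8}$$

*For $m=1$ and $m=n$, where one sum is empty, this form defines an admissible operator on $M_c$. For $1<m<n$ it does so if and only if $F_+(u,0)=F_-(u,0)$ identically.*

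*Proof.* Only polynomiality needs checking. By (3.2),

$$x_j=-a_{m-1}A_{1,m-2}(u_j)\prod_k(u_j-w_k),\qquad y_k=-a_mA_{m+2,n}(w_k)\prod_j(w_k-u_j).$$

The factors in front of the products are units, by (3.1) applied to the two subchains. Their contribution is polynomial by Lemma 2. The remaining part of $\omega'$ is

$$\sum_{j,k}\frac{F_-(w_k,y_k)-F_+(u_j,x_j)}{u_j-w_k}\,du_j\wedge dw_k.$$

Both $x_j/(u_j-w_k)$ and $y_k/(u_j-w_k)$ are finite. If $F_+(u,0)=F_-(u,0)$, all the coefficients are therefore finite and Lemma 2 applies. Otherwise there is a pole along $u_1=w_1$, because the spectra of the two subchains are independent. ∎

The case $m=n$, $F_+=u$ is the reduction of Tsiganov's tensor [17].

**Example 1.** For $n=3$, $m=2$ and $F_\pm=u$ we have $u_1=p_1$, $w_1=p_3$ and

$$\omega'=p_1\,dp_1\wedge d(q_1-q_2)+p_3\,dp_3\wedge d(q_3-q_2)-dp_1\wedge dp_3.$$

### 3.3 The reflected variables

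Fix $b\in\mathbb C$ and put $\nu_l=(\lambda_l-b)^2$. Let $U_b$ be the characteristic polynomial of $(L-b)^2$ with the last row and column deleted. By Cramer's rule and the partial fraction expansion of $B/A$,

$$U_b(\xi^2)=\sum_l\rho_l\prod_{i\ne l}(\xi^2-\nu_i)=\frac{(-1)^n}{2\xi}\bigl(B(b+\xi)A(b-\xi)-B(b-\xi)A(b+\xi)\bigr). \tag{3.9}$$

Let $\xi_1^2,\dots,\xi_{n-1}^2$ be its roots, and take as separated equations

$$z_j=\frac{A(b+\xi_j)}{A(b-\xi_j)}.$$

The form $d\xi_j\wedge d\log z_j$ does not depend on the sign of $\xi_j$.

**Proposition 3.** *We have $\omega=dH_1\wedge dq_n+\sum_jd\xi_j\wedge d\log z_j$. For every nonconstant polynomial $f$, the form*

$$\omega'=\sum_jf(\xi_j^2)\,d\xi_j\wedge d\log z_j \tag{3.10}$$

*defines an admissible operator on $M_c$.*

*Proof.* Apply (3.3) with $u=b\pm\xi_j$ to get

$$d\xi_j\wedge d\log z_j=\sum_ld\lambda_l\wedge d\log(\xi_j^2-\nu_l).$$

The sum over $j$ is $\sum_l d\lambda_l\wedge d\log U_b(\nu_l)$, where

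$$U_b(\nu_l)=B(\lambda_l)\prod_{i\ne l}(\lambda_l+\lambda_i-2b).$$

The product contributes $\sum_{l<i}d(\lambda_l+\lambda_i)\wedge d\log(\lambda_l+\lambda_i-2b)=0$. The first claim now follows from (3.4).

By (3.9), also $B(b+\xi_j)=z_jB(b-\xi_j)$. Evaluate (3.1) with $m=1$ at $b-\xi_j$ and multiply by $z_j$:

$$z_j\,a_1\cdots a_{n-1}=B(b+\xi_j)A_{2,n}(b-\xi_j)-A(b+\xi_j)A_{2,n-1}(b-\xi_j).$$

Changing the sign of $\xi_j$ gives the corresponding formula for $z_j^{-1}$. So $z_j$ is a unit, and Lemma 2 applies. ∎

The mirror map $(q_i,p_i)\mapsto(-q_{n+1-i},p_{n+1-i})$ preserves $A$, changes the sign of $\omega$, and takes admissible operators to admissible ones. It produces a second family, in which the first row and column are deleted.

**Example 2.** For $n=3$ and $b=0$,

$$U_0(u)=(u-p_1^2-a_1)(u-p_2^2-a_1-a_2)-a_1(p_1+p_2)^2.$$

**Remark.** The sum of the roots of $U_0$ is $\sum_{i<n}p_i^2+2\sum_{i<n-1}a_i+a_{n-1}$. This is twice the Hamiltonian of an open Toda lattice of type $\mathscr B_{n-1}$. The combination (3.9) is of the kind found in Sklyanin's boundary monodromy matrices [15], and recursion operators for such lattices are studied in [18]. The point of Proposition 3 is that these variables also separate the lattice of type $\mathscr A_{n-1}$. Factors depending on $\lambda_l+\lambda_i$ occur in a similar way in the quantum pairings between Whittaker functions of the two types [1, 10].

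### 3.4 The classification

**Theorem 2.** *Let $n\ge5$ and $c\in\mathbb C$. The admissible operators on $M_c$ are exactly the following, and none is listed twice:*

1. *the operators (3.8) at a site $m\in\{1,\dots,n\}$, with $F_+(u,0)=F_-(u,0)$ if $1<m<n$;*
2. *the operators (3.10);*
3. *the mirror images of the operators (3.10).*

**Theorem 3.** *Let $n\ge5$ and let $N$ be admissible on $M$. Then one of the following holds.*

1. *All eigenvalues are conserved, and $N$ has the form (3.6).*
2. *Exactly one eigenvalue is conserved, and it is a polynomial $h(H_1)$. For all but finitely many $c$, the operator $N$ induces on $M_c$ one of the operators of Theorem 2.*

*Every operator of Theorem 2 is induced in this way.*

## 4 Proof of the classification

From now on $n\ge5$ and $N$ is admissible. Let $\mathfrak h$ be the affine space of the actions $\lambda$. It is $\mathbb C^n$ for $M$ and the hyperplane $\sum\lambda_l=c$ for $M_c$. On $M_c$ the angles are taken modulo $\mathbf 1=(1,\dots,1)$. We write $e_l$ for the coordinate vectors, and $\mathfrak S_n$, $\mathfrak A_n$ for the symmetric and alternating groups.

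### 4.1 Conserved eigenvalues

**Proposition 4.** *If all eigenvalues are conserved, then the phase space is $M$ and $N$ has the form (3.6).*

*Proof.* The coefficients of $\prod(\Lambda-\Lambda_j)$ are integrals belonging to $\mathbb C[p,a]$. Putting $a=0$ shows that they are symmetric polynomials in $\lambda$. The $\Lambda_j$ are local coordinates on $\mathfrak h$. Comparing (2.1) with (3.4) gives

$$v_j=\sum_lt_l\frac{\partial\lambda_l}{\partial\Lambda_j}+\frac{\partial S}{\partial\Lambda_j} \tag{4.1}$$

for a local function $S$ on $\mathfrak h$.

In the basis $d\Lambda,dt$, the coefficients of $\Omega_j$ are algebraic in $\lambda$ and the $e^{t_l-t_i}$. They cannot contain terms linear in $t$. Hence $\partial^2\lambda/\partial\Lambda_i\partial\Lambda_j=0$ for $i\ne j$, and the vector $\phi_j=\partial\lambda/\partial\Lambda_j$ is an algebraic function of $\Lambda_j$ alone.

Thus the point $Q_j=(\Lambda_j,\phi_j)$ moves on an irreducible algebraic curve. There are at most $\dim\mathfrak h$ such curves. The unordered set $\{Q_j\}$ is a single-valued, $\mathfrak S_n$-equivariant function of $\lambda$, so $\mathfrak S_n$ permutes the curves.

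Let $C$ be the smooth projective model of one of them. Summing a holomorphic differential of $C$ over the points $Q_j$ on $C$ gives a holomorphic form on the projective closure of $\mathfrak h$. This form must vanish, and the $Q_j$ move independently, so $C$ is rational. If $\Lambda$ had two poles on $C$, there would be a nonconstant invertible function on the complement of its poles. The product of its values at the $Q_j$ would be a nonconstant invertible polynomial on $\mathfrak h$. So $\Lambda$ has exactly one pole.

The stabilizer $G\subset\mathfrak S_n$ of the curve fixes this pole. It therefore acts on $C$ through a cyclic group, and $[G,G]$ fixes the corresponding vectors $\phi_j$.

The $\phi_j$ form a basis of the tangent space of $\mathfrak h$. So we can choose the curve with vectors that are not multiples of $\mathbf 1$, and then $[G,G]$ is intransitive on $\{1,\dots,n\}$. The subgroups of index at most $n$ in $\mathfrak S_n$ are $\mathfrak S_n$, $\mathfrak A_n$, the point stabilizers and, for $n=6$, the conjugates of $PGL_2(5)$. Only the point stabilizers have an intransitive commutator subgroup. Hence $\dim\mathfrak h=n$, there are $n$ distinct curves, and after renumbering $\phi_j\in\operatorname{span}(e_j,\mathbf 1)$.

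Each $Q_j$ is now a rational function of $\lambda$. Identify the curves by means of $\mathfrak S_n$ and choose a rational parameter $u$. Integration gives

$$\lambda_l=\alpha(u_l)+\sum_j\tilde\alpha(u_j).$$

The functions $\alpha$ and $\tilde\alpha$ are algebraic with rational derivatives, hence rational. So $u\mapsto\lambda$ is birational.

A generic line in the direction $\mathbf 1$ is therefore birational to the curve

$$\alpha(u_l)=s+s_l,\qquad l=1,\dots,n,$$

where the $s_l$ are generic constants. Let $D=\deg\alpha$. This curve covers the $s$-line with degree $D^n$. The ramification of $\alpha$ over finite values is at least $D-1$, so that of the covering is at least $n(D-1)D^{n-1}$. For $D\ge2$ this exceeds $2D^n-2$, contrary to the Riemann–Hurwitz formula. Thus $D=1$, and we may take $\alpha(u)=u$.

Along the line, $H_1=\sum_l(s+s_l)+n\sum_l\tilde\alpha(s+s_l)$ must have degree one in $s$. So $\tilde\alpha$ is affine, and $u_l=\hat\lambda_l$ up to a common constant, for some $\kappa$ with $1+n\kappa\ne0$. Then $\Lambda_l=f(\hat\lambda_l)$ with $f$ rational. Since $\Lambda_l$ is finite, $f$ is a polynomial. Formula (4.1) now gives (3.6), and $\beta$ is polynomial as a difference of two polynomial forms. ∎

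### 4.2 Theta divisors

Fix a countable algebraically closed field $k_0\subset\mathbb C$ containing $c$ and the coefficients of $N$. Consider a leaf whose $\lambda$ is a generic point of $\mathfrak h$ over $k_0$.

By (3.5), this leaf, modulo simultaneous translations of the $q_i$, is the torus $T=(\mathbb C^*)^n/\mathbb C^*$ with the hypersurfaces

$$\Theta_k=\{\tau_k=0\},\qquad 1\le k\le n-1,$$

removed. The homogeneous coordinates on $T$ are $\rho_l\propto e^{t_l}/A'(\lambda_l)$. We need two properties.

**(T1)** Each $\tau_k$ is irreducible and has a Newton polytope of full dimension $n-1$. No nontrivial translation preserves $\Theta_k$, and different $\Theta_k$ are not translates of each other.

Indeed, $\tau_k$ consists of all squarefree monomials of degree $k$, with nonzero coefficients. In a factorization the factors would involve disjoint sets of variables, which is impossible. The other claims are read off from the monomials.

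**(T2)** Along an arc $\rho_l=\rho_l^0s^{\chi_l}$ with generic $\rho^0$, the functions $p$ and $a$ stay bounded as $s\to0$. Hence so do the eigenvalues of $N$.

Indeed, the order of $\tau_k$ is the sum of the $k$ smallest $\chi_l$, and the order of $\tau_k'$ is not smaller. Now use (3.5).

**Lemma 3.** *Suppose that $\Lambda_j$ is not conserved. Then the image of $\sum_{i\ne j}\gamma_i$ in $T$ is Zariski dense in a translate of some $\Theta_k$, and the image of $\gamma_j$ lies on an irreducible algebraic curve $\Gamma_j$. Moreover, the line $\gamma_i$ of any conserved eigenvalue is parallel to $\mathbf 1$.*

*Proof.* Let $Z=Z_0(\rho)\Lambda^D+\dots+Z_D(\rho)$ be the irreducible equation of $\Lambda_j$ over the ring of Laurent polynomials on $T$. The ratios $Z_i/Z_0$ are, up to sign, symmetric functions of some of the eigenvalues. So they have poles only on the $\Theta_k$ and are bounded along the arcs in (T2). A Laurent polynomial bounded along all these arcs is constant. Since $\Lambda_j$ is not constant, $Z_0$ is divisible by some $\tau_k$.

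By Lemma 1, the local level sets of $\Lambda_j$ are the translates by $\exp\gamma_j(\Lambda)$ of the image of $\sum_{i\ne j}\gamma_i$. Let $Y(\rho)=0$ be the Zariski closure of this image. It is an irreducible hypersurface, and $Y(\rho/\exp\gamma_j(\Lambda))$ divides $Z$.

Over the algebraic closure of $\mathbb C(\Lambda)$, the irreducible factors of $Z$ are Galois conjugate. One of them is a translate of $Y$, so all of them are. Expand these factors in Puiseux series at $\Lambda=\infty$. The product of their leading terms is $Z_0$, up to a monomial. Each leading term is a translate of the part of $Y$ supported on a face of its Newton polytope.

One of the leading terms is divisible by $\tau_k$. By (T1), the corresponding face is the whole polytope. Since $Y$ is irreducible, it is a translate of $\tau_k$.

The stabilizer of $\Theta_k$ is trivial. So $\exp\gamma_j(\Lambda)$ is determined by a factor of $Z$, and is therefore algebraic in $\Lambda$. Finally, a straight line $\gamma_i$ translates $\{Y=0\}$ into itself, so it is parallel to $\mathbf 1$. ∎

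Until Section 4.5 the phase space is $M_c$. By Proposition 4 and Lemma 3, no eigenvalue is conserved. We obtain $n-1$ curves and a dominant multiplication map

$$\Sigma:\Gamma_1\times\dots\times\Gamma_{n-1}\to T.$$

By analytic continuation, the directions of the factors are eigendirections of $N$ at a general point of the product. So the integral curves of the eigendirections through a general point of $T$ are translates of the $\Gamma_j$. No nontrivial translation preserves a curve $\Gamma_j$, since it would preserve some $\Theta_k$.

**Lemma 4.** *Up to translations, $d_+$ of the curves equal $\rho_l=u-\nu_l$, and the other $d_-=n-1-d_+$ equal $\rho_l=(w-\nu_l')^{-1}$. The $\nu_l$ are distinct, and so are the $\nu_l'$. In Lemma 3, $k=d_-+1$ for curves of the first kind and $k=d_-$ for curves of the second kind.*

*Proof.* A *puncture* of $\Gamma_j$ is a point of its smooth projective model that does not map to $T$. It has a nonzero order vector $(\operatorname{ord}\rho_l)\in\mathbb Z^n/\mathbb Z\mathbf 1$. Let $R_j$ be the set of order vectors of $\Gamma_j$.

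Every permutation of the $\lambda_l$ extends to a field automorphism of $\mathbb C$ over $k_0$. This automorphism preserves the leaf and $N$, and permutes the coordinates $\rho_l$. Hence $\mathfrak S_n$ permutes the sets $R_j$. There are fewer than $n$ of them and $n\ge5$, so each is $\mathfrak A_n$-invariant.

*Step 1: the order vectors.* Fix $j$, let $k$ be as in Lemma 3, and choose $\chi_i\in R_i$ for $i\ne j$. For positive integers $n_i$, the vector $\sum n_i\chi_i$ is the order vector of an arc on a translate of $\Theta_k$. Its $k$-th and $(k+1)$-th smallest entries must coincide, since otherwise a single monomial of $\tau_k$ would dominate.

Take the $n_i$ rapidly decreasing, so that the entries are ordered lexicographically, and add the $n-2$ vectors one at a time. Follow the block of tied entries that contains positions $k$ and $k+1$. Let $\alpha$ and $\alpha'$ be the numbers of its positions that are $\le k$ and $>k$. Initially $(\alpha,\alpha')=(k,n-k)$, and both numbers must stay positive.

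By $\mathfrak A_n$-invariance, we may place any chosen entries of the next vector on the block; the parity is corrected by a transposition inside the block. So we can split the block at every step. There are $n-2$ steps, and $\alpha+\alpha'$ starts at $n$ and cannot fall below $2$. Hence every splitting step lowers it by exactly one.

Before the last step, $(\alpha,\alpha')$ is $(1,2)$ or $(2,1)$. In the first case the last vector has no three entries $x<x'\le x''$, so it is a positive multiple of some $e_l$. In the second case it is likewise a negative multiple of some $e_l$. Any of the vectors can be taken last, so all of them have one of these two forms.

A positive vector lowers $\alpha'$ and a negative one lowers $\alpha$. Hence exactly $k-1$ of the $\chi_i$ are negative. This holds for every choice of the $\chi_i$ and of $j$, so each $R_i$ has a single sign. Let $d_+$ and $d_-$ count the positive and the negative curves. The stated values of $k$ follow.

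*Step 2: the degree of $\Sigma$.* On $\Gamma_j$, add up the multiplicities of the punctures in the direction $\pm e_l$. The result $\delta_j\ge1$ is the degree of the functions $\rho_l/\rho_i$, and does not depend on $l$.

Split $\{1,\dots,n\}$ into sets $I_\pm$ of sizes $d_\pm$ and one further index $l_0$. Use the coordinates $r_l=(\rho_l/\rho_{l_0})^{\pm1}$, $l\in I_\pm$, on $T$. Choose a sign-preserving bijection $j\mapsto l(j)$ from the curves to $I_+\cup I_-$, and on each $\Gamma_j$ a puncture with order vector $\pm m_je_{l(j)}$.

Near this point of the product, $r_{l(j)}$ is the $m_j$-th power of a local parameter on $\Gamma_j$ times an invertible function. So a small generic $r$ has $\prod m_j$ preimages there. Summing over all choices gives

$$\deg\Sigma\ge d_+!\,d_-!\prod_j\delta_j.$$

On the other hand, two preimages of a general point give the same $n-1$ integral curves through that point. They therefore determine a sign-preserving permutation $\sigma$ such that each $\Gamma_{\sigma(j)}$ is a translate of $\Gamma_j$. Since the curves have trivial stabilizers, the first preimage and $\sigma$ determine the second. Thus $\deg\Sigma\le d_+!\,d_-!$.

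It follows that all $\delta_j=1$ and that all sign-preserving permutations occur. So the curves have the stated form, and curves of the same sign are translates of each other. ∎

The eigenvalue $\Lambda_j$ is a rational function on the product, and depends only on the $j$-th factor. Since $\Sigma$ is symmetric in the factors of each kind, the eigenvalues are $f_+(u_j)$ and $f_-(w_k)$ for two nonconstant rational functions $f_\pm$.

These functions have no poles at the punctures, by (T2) and the local description of $\Sigma$ above. If $f_+$ has a pole at another point $Q$, the image of $\{u_1=Q\}$ is dense in a translate of $\Theta_{d_-+1}$ along which an eigenvalue is infinite. By (T1) this translate is $\Theta_{d_-+1}$ itself, and there is only one such point $Q$. The same holds for $f_-$ and $\Theta_{d_-}$.

Move these poles to infinity. Then $f_\pm$ are polynomials and, up to a common factor,

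$$\rho_l=E_l\,\frac{U(\nu_l)}{V(\nu_l')},\qquad U=\prod_{j=1}^{d_+}(u-u_j),\qquad V=\prod_{k=1}^{d_-}(w-w_k), \tag{4.2}$$

with constants $E_l\ne0$. The hypersurface $\Theta_{d_-+1}$ is the locus where a root of $U$ goes to infinity, and $\Theta_{d_-}$ is the corresponding locus for $V$. If $d_\pm=0$, the statements about the missing curve are omitted.

On such a hypersurface $\Theta_k$, formula (4.2) holds with $\deg U<n-k$ and $\deg V<k$. Put $R(u)=\prod(u-\nu_l)$ and $\epsilon_l=1/(E_lR'(\nu_l))$. Lagrange interpolation gives

$$\sum_l\epsilon_l\rho_l\,\nu_l^{\,i}\,V(\nu_l')=0,\qquad 0\le i<k.$$

So the $k\times k$ matrix $\bigl(\sum_l\epsilon_l\rho_l\nu_l^{\,i}(\nu_l')^{i'}\bigr)_{0\le i,i'<k}$ is singular on $\Theta_k$. Its determinant is then proportional to $\tau_k$, and the Cauchy–Binet formula yields

$$\Delta_I(\nu)\,\Delta_I(\nu')\prod_{l\in I}\epsilon_l=\mathrm{const}_k\cdot\Delta_I(\lambda)^2,\qquad |I|=k, \tag{4.3}$$

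for those $k\in\{d_-,d_-+1\}$ with $1\le k\le n-1$.

The data $\nu,\nu',f_\pm$ are determined by $N$ up to affine changes of $u$ and $w$. After normalization they are fixed by all automorphisms of $\mathbb C$ over $k_0(\lambda)$. Hence they are rational in $\lambda$, and the description above holds identically on $\mathfrak h$. For the same reason they are $\mathfrak S_n$-equivariant up to affine changes.

**Lemma 5.** *On the space of $(u,\lambda)$ put $\Omega=\sum_ld\lambda_l\wedge d\log(u-\nu_l)$. For the eigenvalue $f_+(u_j)$ we have $\Omega_j=\Omega|_{u=u_j}$, and*

$$df_+\wedge\Omega=0. \tag{4.4}$$

*The same holds for $f_-$ and $\nu'$, with the opposite sign of $\Omega$.*

*Proof.* By (2.2) and (4.2), the form $\beta=\Omega_j-\Omega|_{u=u_j}$ is annihilated by the vectors tangent to the leaves. It is closed, so it comes from $\mathfrak h$. Write $\Omega=\eta\wedge du-\zeta$, where

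$$\eta=\sum_l\frac{d\lambda_l}{u-\nu_l},\qquad \zeta=\sum_l\frac{d\lambda_l\wedge d\nu_l}{u-\nu_l}.$$

The equation $d\Lambda_j\wedge\Omega_j=0$ gives

$$\beta=\zeta+\frac{\eta\wedge d_\lambda f_+}{\partial_uf_+}$$

identically in $u$. Since $\sum d\lambda_l=0$, we have $\eta=O(u^{-2})$ at infinity. The right side is therefore $O(u^{-1})$, and $\beta=0$. ∎

### 4.3 The inner sites

Let $d_+,d_->0$, and put

$$K_{li}=\frac{(\nu_l-\nu_i)(\nu_l'-\nu_i')}{(\lambda_l-\lambda_i)^2}.$$

Divide (4.3) for $I\cup\{l\}$ by (4.3) for $I$, where $|I|=d_-$ and $l\notin I$. We find that $\epsilon_l\prod_{i\in I}K_{li}$ does not depend on $l$ or $I$. Since $1\le d_-\le n-2$, the number $K_{li}$ does not depend on $i$. By symmetry all $K_{li}$ are equal, and then so are all $\epsilon_l$.

For any three indices, say $1,2,3$, put $r=(\nu_1-\nu_3)/(\nu_1-\nu_2)$, and define $r'$ and $r_0$ in the same way from $\nu'$ and $\lambda$. Then

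$$rr'=r_0^2,\qquad (1-r)(1-r')=(1-r_0)^2,$$

so $r=r'=r_0$. After affine changes, $\nu=\nu'=\lambda$.

Now (4.2) says that $B(\lambda_l)$ is proportional to $U(\lambda_l)/V(\lambda_l)$. Compare this with (3.1) for $m=d_++1$. For a suitable constant, the polynomial $UA_{m+1,n}-\mathrm{const}\cdot VA_{1,m-1}$ has $n$ roots and degree less than $n$, so it vanishes. The two block polynomials are generically coprime. Hence $U=A_{1,m-1}$ and $V=A_{m+1,n}$.

By (3.3), $\Omega=du\wedge d\log A(u)$. The function $f_+$ is symmetric in $\lambda$, so it is rational in $u$ and the coefficients of $A$. By (4.4),

$$f_+=F_+(u,A(u))$$

for a rational function $F_+=F_1/F_2$, which we write in lowest terms.

Any two points of the plane with different $u$ lie on one graph $x=A(u)$. So if $F_2$ is nonconstant, a generic graph meets the curve $F_2=0$. It also avoids the finitely many common zeros of $F_1$ and $F_2$. This would give a finite pole of $f_+$. Hence $F_+$ is a polynomial, and so is $F_-$.

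Thus $\omega'$ has the form (3.8). Proposition 2 gives $F_+(u,0)=F_-(u,0)$.

### 4.4 The end sites

By (3.1), the mirror map replaces $B(\lambda_l)$ by a common multiple of $1/B(\lambda_l)$. It therefore interchanges $d_+$ and $d_-$, and it remains to treat $d_-=0$. Write $f=f_+$. Equation (4.3) with $k=1$ says that the $\epsilon_l$ are equal. With $\sum\rho_l=1$, this means

$$U(u)=\sum_l\rho_l\prod_{i\ne l}(u-\nu_i). \tag{4.5}$$

Normalize $u$ so that the $\nu_l$ are polynomials on $\mathfrak h$ whose differences have no common factor.

*Step 1: the coefficients of $f$ are polynomials on $\mathfrak h$.* Suppose that they have a pole along an irreducible hypersurface. At its generic point at most two of the $\lambda_l$ coincide. So for generic $\rho$ none of $\tau_1,\dots,\tau_{n-1}$ vanishes there, and the eigenvalues $f(u_j)$ are bounded by (3.5).

The leading polar part of $f$, a nonzero polynomial in $u$, must then vanish at all roots of $U$ for generic $\rho$. But the $\nu_l$ are not all equal at this point, so some root of (4.5) moves with $\rho$. This is a contradiction.

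*Step 2: $\nu_l-\nu_i$ depends only on $\lambda_l$ and $\lambda_i$.* The residue of (4.4) along $u=\nu_l$ gives $d(f(\nu_l))\wedge d\lambda_l=0$. By symmetry, $f(\nu_l)=\psi(\lambda_l)$ for a single polynomial $\psi$. If $\psi$ is nonconstant, the claim follows because $\nu_l-\nu_i$ divides $\psi(\lambda_l)-\psi(\lambda_i)$.

Suppose that $\psi$ is constant. Write $f-\psi=(u-\nu_l)^ef_l$ with $e\ge1$ and $f_l(\nu_l)\ne0$. The residue of $d\log(f-\psi)\wedge\Omega=0$ along $u=\nu_l$ is

$$e\sum_{i\ne l}d\lambda_i\wedge d\log(\nu_l-\nu_i)=d\lambda_l\wedge d\log f_l(\nu_l). \tag{4.6}$$

Let $\pi$ be an irreducible factor of $\nu_l-\nu_{l'}$. Let $J$ be the set of indices $i$ with $\nu_i\equiv\nu_l$ modulo $\pi$. It contains $l$ and $l'$, and it is a proper subset of $\{1,\dots,n\}$.

Let $m_{li}$ and $\mu_l$ be the orders of $\nu_l-\nu_i$ and $f_l(\nu_l)$ along $\pi$. We have $\mu_l>0$, because $f_l$ is divisible by $u-\nu_{l'}$. Taking the residue of (4.6) along $\pi=0$ shows that the linear form

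$$\ell_l=e\sum_{i\in J\setminus\{l\}}m_{li}\lambda_i-\mu_l\lambda_l$$

is constant on $\pi=0$. The same holds for the analogous form $\ell_{l'}$.

Both forms are nonconstant on $\mathfrak h$, so they are proportional modulo $\sum\lambda_i$. Since $J$ is proper, they are proportional. The coefficient of $\lambda_l$ shows that the ratio is negative, while a third element of $J$ would make it positive. Hence $J=\{l,l'\}$, and $\pi$ depends only on $\lambda_l$ and $\lambda_{l'}$.

*Step 3: $\nu_l=\phi(\lambda_l)$ with $\deg\phi\le2$.* Any four of the $\lambda_l$ are independent on $\mathfrak h$. By Step 2, after a shift of $u$ we have $\nu_l=\phi_l(\lambda_l)$ with polynomials $\phi_l$.

By equivariance, $\mathfrak S_n$ permutes the differences $\nu_l-\nu_i$ up to a common factor. This factor is constant by coprimality, so it is a character. The transposition $(34)$ fixes $\nu_1-\nu_2$, so the character is trivial. Hence all the $\phi_l$ equal one nonconstant polynomial $\phi$.

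Put $\phi[x,y]=(\phi(x)-\phi(y))/(x-y)$. By Lemma 5 and (4.5),

$$\omega=\sum_ld\lambda_l\wedge d\log U(\nu_l),\qquad U(\nu_l)=B(\lambda_l)\prod_{i\ne l}\phi[\lambda_l,\lambda_i].$$

Comparing with (3.4), we get

$$\sum_{l<i}d(\lambda_l+\lambda_i)\wedge d\log\phi[\lambda_l,\lambda_i]=0.$$

An irreducible factor of $\phi[\lambda_1,\lambda_2]$ involves both variables, so it occurs in no other term. Taking the residue shows that $\lambda_1+\lambda_2$ is constant on its zero set. Thus $\phi[x,y]$ is a polynomial in $x+y$. Its top part is a multiple of $(x^\delta-y^\delta)/(x-y)$, where $\delta=\deg\phi$, and has no repeated factor. Therefore $\delta\le2$.

*Step 4: the eigenvalues.* If $\delta=1$, we may take $\nu=\lambda$, and then $U=B$. The argument of Section 4.3 gives (3.8) with $m=n$.

If $\delta=2$, we may take $\nu_l=(\lambda_l-b)^2$. Then $U=U_b$ and $\Omega=d\xi\wedge d\log z$, where

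$$u=\xi^2,\qquad z=\prod_l\frac{b+\xi-\lambda_l}{b-\xi-\lambda_l}.$$

Fix a generic $\xi$. By (4.4) and Step 1, $f(\xi^2)$ is a polynomial on $\mathfrak h$ that is locally constant on the level sets of $z$. Near a generic point of $\{\lambda_1=b+\xi,\ \lambda_2=b-\xi\}$, the closures of these level sets are smooth hypersurfaces that pass through the point and fill a neighbourhood of it. So $f$ does not depend on $\lambda$, and $\omega'$ has the form (3.10).

Conversely, all the listed operators are admissible by Propositions 2 and 3. None is listed twice, since $N$ determines $d_\pm$, and determines $\nu,\nu',f_\pm$ up to affine changes. This proves Theorem 2. ∎

### 4.5 The full phase space

Let $N$ be admissible on $M$. If all eigenvalues are conserved, Proposition 4 applies. Otherwise at most one is conserved, by Lemma 3.

The translation field $\sum\partial/\partial q_i$ is tangent to the leaves and annihilates every $\Lambda_j$. By Lemma 1, it has no component along the direction of a nonconserved eigenvalue. So it is an eigenvector for a conserved eigenvalue $h$. This eigenvalue is polynomial, and its Hamiltonian field is parallel to that of $H_1$. Hence $h$ is a polynomial in $H_1$.

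Thus $N$ preserves the translation field and $\ker dH_1$, and induces a polynomial operator on $M_c$. The term $dh\wedge dv$ drops out of (2.1), and the other pairs descend to $M_c$. Their eigenvalues remain independent for all but finitely many $c$. So the induced operator is admissible, and Theorem 2 applies.

Conversely, the forms (3.8) and (3.10) are polynomial on $M$ by the same proofs. Add $h(H_1)\,dH_1\wedge dq_m$ to them, with $h$ a nonconstant polynomial and with $m=n$ in the case of (3.10). By (3.7) and Proposition 3, the result is admissible on $M$. The third family follows by the mirror map. This proves Theorem 3. ∎

## 5 Conclusion

For the open Toda lattice with $n\ge5$ particles, the separated variables can be derived from a polynomial recursion operator with independent eigenvalues. If all its eigenvalues are conserved, one obtains the Moser variables, up to the freedom in Proposition 1. Otherwise, at generic fixed total momentum, one obtains the Sklyanin variables at some site or the reflected variables at one of the two ends. At fixed total momentum the operators themselves are completely described by Theorem 2.

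Some questions remain open. The cases $n\le4$, where the arguments with $\mathfrak A_n$ fail, are not treated here. Neither are tensors containing negative powers of the $a_i$. In the second case of Theorem 3 we have determined the induced operators, but not all the ways in which they can be assembled as $c$ varies.
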